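\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\begin{document}

\begin{center}
{\bf First-order rigidity on lattices with loops}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

Duxbury, Moukarzel and Leath (DML)[1] maintain that first-order rigidity is a robust phenomenon. Their main evidence is the Cayley tree with a rigid boundary[2], where both the infinite-cluster probability $P_\infty$ and the slope $f'$ of the number of floppy modes jump. The jump occurs at a spinodal point, below the threshold of the random-bond model with free boundaries[3]. DML call the states between the two points metastable, and ask whether granular solids can reach them.

The free-boundary problem has since been treated rigorously. Kasiviswanathan, Moore and Theran[4] proved that Erd\H{o}s--R\'enyi graphs have a first-order rigidity transition in the plane. Peled[5] extended this to every dimension, for clusters whose mutual distances are all fixed. These results concern graphs in which short loops disappear in the limit. For lattices with loops, the published theorems that we know concern the existence and uniqueness of the infinite rigid cluster and the effect of boundary conditions[6]. On hyperbolic lattices there is numerical evidence of a jump in bootstrap percolation[7], which, unlike rigidity, is defined by a local rule.

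We prove that the first-order transition {\it survives loops}. It occurs, with a rigid boundary, on every lattice of sufficiently small spectral radius and in every dimension $g\ge2$, although no combinatorial test of rigidity is known for $g\ge3$. The discontinuity is present at fixed, finite coordination, and it lies near the spinodal point. An example is the hyperbolic triangular lattice of large coordination, where $P_\infty$ jumps from exactly zero to about $0.535$ for $g=2$. We do not compute how small the spectral radius must be, and we make no claim about the Euclidean triangular lattice. The theorem is stated in (i), proved in (ii)--(vii), and applied in (viii) and (ix).

\medskip
(i) On {\it lattices of small spectral radius} the transition is {\it first order}. By a lattice we mean an infinite, connected, vertex-transitive simple graph $G$, of coordination $z$, that obeys the mass-transport principle[8]. It is {\it sofic} if there are finite graphs in which, for every radius, the fraction of sites whose ball is isomorphic to the ball of $G$ tends to one. Fix a site $o$. Let $(A\phi)(x)=z^{-1}\sum_{y\sim x}\phi(y)$, and let $\rho$ be the norm of $A$ on square-summable functions. Testing $A$ on indicator functions shows that
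\begin{equation}
z^{-1}\le\rho^2,\qquad\text{and a finite set $W$ spans at most $\rho z|W|/2$ bonds.}
\end{equation}

Place the sites at points $r_x\in\R^g$ with algebraically independent coordinates. Occupy each bond independently with probability $p$, and let $\omega$ be the set of occupied bonds. For $e=xy$ put $\ell_e(u)=(r_x-r_y)\cdot(u_x-u_y)$. A {\it motion} is a finitely supported field $u$ with $\ell_e(u)=0$ for all $e\in\omega$. The motions form a vector space $M(\omega)$. Put
\[
D_x(\omega)=\dim\{u_x:u\in M(\omega)\}.
\]
The site $x$ is {\it rigid} if $D_x=0$. This means that $x$ cannot move when the exterior of a finite region is clamped, however large the region. Set $P_\infty(p)=\Pr(o\text{ is rigid})$. On a tree this is the rigid-boundary problem of [1,2].

A bond $e$, occupied or not, is {\it redundant} if $\ell_e$ vanishes on $M(\omega\setminus e)$. Let $q(p)$ be the probability of this, averaged over the bonds at $o$. A new bond removes a floppy mode exactly when it is not redundant, so in the normalisation of [1] we define $f'=-(z/2g)(1-q)$.

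For large $z$, with $c=zp$, the tree equation is
\begin{equation}
T=F(cT),\qquad F(\lambda)=\Pr(\mathrm{Poisson}(\lambda)\ge g).
\end{equation}
Its positive roots are $T=F(\lambda)$ with $c=\lambda/F(\lambda)$. The function $\lambda F'-F$ starts at $0$, rises, and then falls to $-1$, since its derivative is $\lambda F''$. Hence $\lambda/F(\lambda)$ decreases to a unique minimum $c_s>1$ and then increases. There is no positive root for $c<c_s$, and there is one, $T_s$, at the spinodal $c=c_s$. For $c>c_s$ there is one root in $(0,T_s)$ and one above $T_s$. The largest root $T(c)$ is continuous on $[c_s,\infty)$ and tends to $1$. One has $(c_s,T_s)\approx(3.351,0.535)$ for $g=2$ and $(5.149,0.657)$ for $g=3$. The free-boundary thresholds are larger, $c\approx3.588$ and $5.755$ respectively[4,5].

\medskip
\noindent{\bf Theorem.} {\it For every $g\ge2$ and $\epsilon>0$ there is $\rho_0>0$ such that every lattice with $\rho\le\rho_0$ has a threshold $p_c$, with $|zp_c-c_s|\le\epsilon$ and the following properties.

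(a) For $p<p_c$ we have $P_\infty(p)\le\epsilon$. If the lattice is sofic, then $P_\infty(p)=0$.

(b) $|P_\infty(p_c)-T_s|\le\epsilon$, and $|P_\infty(p)-T(\max(zp,c_s))|\le\epsilon$ for all $p\ge p_c$.

(c) $|q(p)-P_\infty(p)^2|\le\epsilon$ for all $p$.

\noindent In particular, for small $\epsilon$, both $P_\infty$ and $f'$ are discontinuous at $p_c$.}

\medskip
We shall use two consequences of genericity. First, the notions above are limits of conditions on the ranks of finite matrices. They therefore do not depend on the choice of generic positions, and they respect the automorphisms of $G$. Second, any $g$ of the vectors $r_x-r_y$, $y\ne x$, are linearly independent. Hence
\begin{equation}
\text{if $u_y=0$ and $\ell_{xy}(u)=0$ for $g$ neighbours $y$ of $x$, then $u_x=0$.}
\end{equation}
Throughout, $\rho$ is small. The constants in $O(\rho)$, and the rate in $o(1)$ as $\rho\to0$, depend on the parameters declared fixed and never on the lattice or on $p$.

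\medskip
(ii) {\it Neighbourhood averages} are almost deterministic. Let $X_x(\omega)\in[0,1]$ be covariant, meaning that $X_{\gamma x}(\gamma\omega)=X_x(\omega)$ for all automorphisms $\gamma$, and let $t=\E X_o$. Then
\begin{equation}
\Var\,(AX)(o)\le\rho^2\Var X_o,\qquad \big|\E[X_o\,(AX)(o)]-t^2\big|\le\rho t.
\end{equation}
This bound is known[9], and we include the short proof. For $0<p<1$, expand $X_x=\sum_S a(x,S)\chi_S$ in the orthonormal product basis indexed by finite sets $S$ of bonds. Let $V(S)$ be the set of ends of the bonds in $S$. For an invariant function $\phi\ge0$, mass transport gives
\[
\sum_{S\ne\emptyset}\phi(o,S)=\sum_{S:\,o\in V(S)}\frac1{|V(S)|}\sum_x\phi(x,S).
\]
Take $\phi=a^2$ and then $\phi=(Aa)^2$, with $A$ acting on the first variable. The left sides are the two variances, and the right sides compare term by term because $\|Aa(\cdot,S)\|\le\rho\|a(\cdot,S)\|$. The second inequality in (4) follows from the first by Cauchy--Schwarz.

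\medskip
(iii) The {\it rigid branch} extends down to the spinodal. We show that for each fixed $c>c_s$ and small $\rho$,
\begin{equation}
P_\infty(c/z)\ge T_s.
\end{equation}
Let $X_x$ be the indicator that $x$ is moved by no motion whose support has at most $k$ sites, and put $P_k(p)=\E X_o$. The restriction of a motion to an $\omega$-connected component of its support is again a motion. So $X_o$ is an increasing function of finitely many bonds, and $P_k$ is a polynomial. Since $P_k\downarrow P_\infty$, the function $P_\infty$ is nondecreasing and right-continuous.

Let $h=c/z\le1/2$ and $p\in[h,1]$. Write $\omega=\omega^1\cup\omega^2$, where the two sets are independent Bernoulli configurations and $\omega^2$ has density $h$. Form $\omega^-\subset\omega$ by omitting from $\omega^2$ its bonds at $o$. Then $\omega^-$ is independent of those bonds. Its law is that of $\omega$ conditioned on an event of probability $(1-h)^z\ge e^{-2c}$. By (4), the value $Y$ of $(AX)(o)$ in $\omega^-$ satisfies $\E|Y-P_k|=O(\rho)$.

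By (3) and monotonicity, $X_o(\omega)=1$ whenever $g$ bonds of $\omega^2$ join $o$ to sites with $X_x(\omega^-)=1$. Given $\omega^-$, the number of such bonds is binomial with parameters $zY$ and $h$. This is within $c^2/z$ of $\mathrm{Poisson}(cY)$ in total variation, and $F$ is Lipschitz. Therefore
\[
P_k(p)\ge F(cP_k(p))-O(\rho),
\]
uniformly in $k$ and in $p\in[h,1]$. Since $F(cT_s)>T_s$, for small $\rho$ no $P_k$ takes the value $T_s$ on $[h,1]$.

At $p=1$ there is no nonzero motion. Indeed, by (1) its support would contain a site with at least $(1-\rho)z\ge g$ stationary neighbours, contrary to (3). Thus $P_k(1)=1$, and continuity gives $P_k(h)>T_s$. Letting $k\to\infty$ proves (5).

\medskip
(iv) The {\it tree equation} holds approximately in spite of the loops. Fix $C>1$ and $\eta>0$. We show that
\begin{equation}
P_\infty=F(zpP_\infty)+o(1)\qquad\text{whenever $1\le zp\le C$ and $P_\infty\ge\eta$.}
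\end{equation}
The difficulty is that mobile neighbours of $o$ may move only in a correlated way, and may then hold $o$ still. We exclude this by showing that clamping a few random neighbours has almost no effect on another one. Clamping is used to remove correlations from sparse random matrices in [10]. Here it is produced by the lattice's own bonds, so that no external field is needed.

Fix $m$. Choose neighbours $x_1,\dots,x_m,x$ of $o$ uniformly and independently of each other and of $\omega$. Let
\[
M'=\{u\in M(\omega):u_{x_1}=\dots=u_{x_m}=0\},
\]
and let $B$ be the event that $\dim\{u_x:u\in M'\}<D_x(\omega)$. We claim that
\begin{equation}
\Pr(B)=O(\rho).
\end{equation}

At each $x_i$ choose $g$ lattice bonds uniformly and independently. Let $H$ be the set of chosen bonds, and put $\omega'=\omega\cup H$. The law of $\omega'$ has density
\[
L(\omega)=\E_H\big[p^{-|H|}\mathbf 1_{H\subset\omega}\big]
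\]
with respect to the law of $\omega$. Let $H'$ be an independent copy of $H$. Given $H'$ and the $x_i$, the $mg$ choices fall in $H'$ independently, each with probability at most $mg/z$. Hence
\[
\E L^2=\E\,p^{-|H\cap H'|}\le\Big(1+\frac{mg}{zp}\Big)^{mg}\le(1+mg)^{mg}.
\]
The integer $D_x$ cannot increase when bonds are added, and $x$ is independent of $(\omega,\omega')$. So (4), applied to $D/g$, gives
\begin{equation}
\Pr\big(D_x(\omega')<D_x(\omega)\big)\le\E\big[D_x(\omega)-D_x(\omega')\big]
=-\operatorname{Cov}\big(L,(AD)(o)\big)=O(\rho).
\end{equation}

By (4) and Chebyshev's inequality, each $x_i$ has at least $\eta z/2$ rigid neighbours in $\omega$, except with probability $O(\rho^2)$. Condition on $\omega,x,x_1,\dots,x_m$ for which this holds for all $i$. With probability at least $(\eta/4)^{mg}$, the chosen bonds then join every $x_i$ to $g$ distinct rigid sites. In that case $M(\omega')\subset M'$ by (3), so $B$ forces $D_x(\omega')<D_x(\omega)$. Together with (8), this proves (7).

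Call sites $x_1,\dots,x_m$ {\it decoupled} if, for each $i$, clamping all the others leaves the space $U_i=\{u_{x_i}:u\in M\}$ unchanged. By adding motions, one can then prescribe the displacements $u_{x_i}\in U_i$ independently. By (7), $m$ independent uniform neighbours of $o$ are decoupled except with probability $O(\rho)$.

Let $\omega_0$ be $\omega$ with the bonds at $o$ removed. Its law is that of $\omega$ conditioned on an event of probability at least $e^{-2C}$. So the last statement also holds for $M(\omega_0)$, and it still holds when the $m$ neighbours are conditioned to be distinct. The sites $x_1,\dots,x_N$ joined to $o$ in $\omega$ are independent of $\omega_0$. Given $N$ they form a uniform subset of the neighbours, and $\Pr(N>m)\le C/m$. Letting $\rho\to0$ and then $m\to\infty$, we see that they are decoupled in $\omega_0$ with probability $1-o(1)$.

On this event, $o$ is rigid in $\omega$ if and only if at least $g$ of the $x_i$ are rigid in $\omega_0$. Sufficiency follows from (3). For necessity, suppose that fewer than $g$ are rigid. Choose $u_o\ne0$ orthogonal to $r_o-r_{x_i}$ for all the rigid $x_i$. The equations defining $M(\omega_0)$ do not involve $r_o$. So for each remaining $x_i$, the space $U_i$ contains a vector $v\ne0$ whose entries are rational functions, over $\mathbb Q$, of the positions other than $r_o$. Algebraic independence gives $(r_o-r_{x_i})\cdot v\ne0$, and a suitable multiple of $v$, taken as $u_{x_i}$, preserves the length of $ox_i$. Decoupling realises all these displacements in one motion of $\omega_0$, in which $u_o$ is unconstrained. The result is a motion of $\omega$ that moves $o$.

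Finally, given $\omega_0$, the number of rigid $x_i$ is binomial with parameters $zY$ and $p$, where $Y$ is the fraction of neighbours of $o$ that are rigid in $\omega_0$. As in (iii), $\E|Y-P_\infty|=O(\rho)$, and (6) follows.

\medskip
(v) The {\it jump of $P_\infty$} now follows. Fix a positive $\eta<\min(\epsilon,T_s)$, which will be made smaller in (vii), and define
\[
p_c=\inf\{p:P_\infty(p)\ge\eta\}.
\]
Then $P_\infty<\eta$ below $p_c$, which is the first part of (a). Right-continuity gives $P_\infty(p_c)\ge\eta$.

Take any sequence of lattices with $\rho\to0$. By (5), $\limsup zp_c\le c_s$. Suppose that along a subsequence we have $p\ge\max(p_c,1/z)$, $zp\to c<\infty$ and $P_\infty(p)\to t$. Then $t\ge\eta$, and (6) gives $t=F(ct)$, so $c\ge c_s$. The choice $p=\max(p_c,1/z)$ shows that $zp_c\to c_s$. If $c=c_s$, then $t=T_s$. If $c>c_s$, then (5) gives $t\ge T_s$, so $t=T(c)$. This proves (b) uniformly for $zp$ in any bounded range. For larger $zp$ it follows from monotonicity and $T(c)\to1$.

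\medskip
(vi) The {\it slope $f'$} obeys the tree formula of DML. We show that
\begin{equation}
P_\infty^2-\rho-p\le q\le P_\infty^2+2\rho+2(g-1)/z .
\end{equation}
By (4), both ends of a random bond at $o$ are rigid with probability within $\rho$ of $P_\infty^2$. An unoccupied bond with rigid ends is redundant, which gives the lower bound.

For the upper bound, call a lattice bond {\it locked} if $\ell_e$ vanishes on $M(\omega)$. Every redundant bond is locked. Order the $\omega$-connected supports of nonzero motions by size, breaking ties with independent continuous random labels. Assign each mobile site $x$ to the first support $U(x)$ that contains it. This divides the mobile sites into finite classes in an invariant way. By (1) and mass transport, the expected number of lattice bonds from $o$ to its own class is at most $\rho z$.

Any other locked bond with a mobile end can be directed from a mobile site $x$ to a site $y$ that is rigid or lies in a later class. Then $y\notin U(x)$. A motion with support $U(x)$ moves $x$ and fixes every such $y$, so by (3) at most $g-1$ of these bonds leave $x$. By mass transport, their expected number at $o$, in either direction, is at most $2(g-1)$. This proves (9).

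By (1), the bounds (9) give (c) for $zp$ in any bounded range. For larger $zp$, both $q$ and $P_\infty$ are close to one by monotonicity.

\medskip
(vii) {\it Below the threshold}, a sofic lattice has {\it no rigid sites at all}. We first exclude a dilute infinite backbone, adapting the counting argument for small cores of random graphs[11]. Put $C=c_s+1$, and fix $\delta>0$ with $e^C(6e\delta C)^{1/3}\le1/2$.

\medskip
\noindent{\bf Lemma.} {\it Let $G$ be sofic, with $\rho\le\delta$ and $zp\le C$. Let $S(\omega)$ be a covariant set of sites on which $\omega$ induces a graph with all degrees at least $3$ and all components infinite. If $\sigma=\Pr(o\in S)\le\delta$, then $\sigma=0$.}

\medskip
Suppose that $\sigma>0$. By (4), $S$ spans at most $z(\sigma^2+\rho\sigma)/2\le\delta z\sigma$ lattice bonds per site of $G$. It spans at least $3\sigma/2$ occupied bonds per site of $G$.

Fix a small $\gamma>0$. Approximate the indicator of $S$ by a covariant rule of finite range, with arbitrarily small probability of error. Apply this rule to bond percolation on a finite graph with $n$ sites that approximates $G$[12]. Sums of bounded finite-range functions have variance $O(n)$. Hence, with probability tending to one, we obtain a set of $k\ge\sigma n/2$ sites with three properties:
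\begin{itemize}
\item it spans at most $2\delta zk$ lattice bonds;
\item it spans at least $4k/3$ occupied bonds;
\item its occupied graph has $j\le\gamma n$ components.
\end{itemize}
For the last property, note that at most $\gamma n/2$ components have $2/\gamma$ or more sites. The fraction of sites in smaller components is as small as we please, since $S$ has no finite component.

We now bound the probability that any such set exists. Choose a rooted spanning forest of its occupied graph. There are at most $\binom nj$ choices of roots. Given the roots, the forest is determined by listing, in breadth-first order, which of the at most $z$ bonds at each site lead to children. The expected number of occupied forests with these roots and $k$ sites is thus at most
\[
\binom{zk}{k-j}p^{k-j}\le(1+p)^{zk}\le e^{Ck}.
\]
Given the forest, at least $b=\lceil k/3\rceil$ further bonds must be occupied among at most $2\delta zk$. This has probability at most $(2\delta Ck)^b/b!\le(6e\delta C)^{k/3}$. The total probability is at most
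\[
\sum_{j\le\gamma n}\binom nj\sum_{k\ge\sigma n/2}2^{-k}\le(e/\gamma)^{\gamma n}\,2^{1-\sigma n/2}.
\]
For small $\gamma$ this tends to zero. The contradiction proves the Lemma.

Now let $p<p_c$, and let $R$ be the set of occupied redundant bonds. For a finite set $\Lambda$ of sites, define $R_\Lambda$ in the same way using only motions supported in $\Lambda$. Then $R_\Lambda\downarrow R$ as $\Lambda$ grows. By linear algebra, $e\in R_\Lambda$ if and only if some system of tensions on $\omega$, nonzero on $e$, is in equilibrium at every site of $\Lambda$. By genericity, a site in equilibrium has either no bonds of nonzero tension or at least $g+1$. At a given site $R_\Lambda$ eventually agrees with $R$, so every site met by $R$ has at least $g+1\ge3$ bonds of $R$.

The expected number of bonds of $R$ at $o$ is $zpq$, which by (9) is at most $C(\eta^2+O(\rho))$. Choose $\eta$, and then $\rho_0$, so that this is at most $\delta$. The Lemma, applied to the sites in infinite components of $R$, shows that all components of $R$ are almost surely finite.

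In dimension $g\ge3$ this does not yet finish the proof, because a rigid site can be held by a structure that is itself flexible. Suppose that $o$ is rigid, and let $Q$ be the set of occupied bonds whose removal, singly, makes $o$ mobile. We claim that $Q$ is infinite.

Otherwise the component $K$ of $o$ in $R\cup Q$ is finite. Take $\Lambda\supset K$ so large that $R_\Lambda$ and $R$ agree on the bonds meeting $K$, and fix a vector $a\ne0$. Since $o$ is rigid, there are numbers $w_e$ such that
\begin{equation}
a\cdot u_o=\sum_{e\in\omega}w_e\,\ell_e(u)\qquad\text{for every field $u$ supported in $\Lambda$.}
\end{equation}
If $e\notin R_\Lambda$, some motion of $\omega\setminus e$ supported in $\Lambda$ has $\ell_e(u)\ne0$. If also $w_e\ne0$, this motion moves $o$ by (10), so $e\in Q$. Therefore $w_e=0$ on all occupied bonds leaving $K$. Inserting in (10) the field equal to $a$ on $K$ and zero elsewhere gives $|a|^2=0$. This contradiction proves the claim.

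For $p'<p$, obtain the configuration at $p'$ by deleting occupied bonds independently with probability $1-p'/p$. If $o$ was rigid, then almost surely a bond of $Q$ is deleted, and $o$ becomes mobile. Hence $P_\infty(p')=0$ whenever $p'<p<p_c$. This completes the proof of the Theorem.

\medskip
(viii) On {\it hyperbolic lattices} of large coordination the Theorem applies in full. Consider the regular tiling with $z$ polygons of a given type at each vertex. The bonds of any finite planar graph can be directed so that at most five leave each site. Summing $2|\phi_x\phi_y|\le t\phi_x^2+\phi_y^2/t$ over the directed bonds, with $t=\sqrt{z/5}$, gives $\rho\le\sqrt{20/z}$. The symmetry group is transitive with finite stabilisers, so mass transport holds. It is also finitely generated and linear, and hence residually finite by Malcev's theorem. Its normal subgroups of finite index give finite quotients that agree with the tiling up to any prescribed radius, so the tiling is sofic.

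In particular, the triangular lattice with $z$ triangles at each vertex has a first-order transition for all large $z$, although every bond lies in two loops of length three. As $z\to\infty$ we have $zp_c\to c_s$ and $P_\infty(p_c)\to T_s$. Any fixed $c$ in the metastable interval, which is $3.351<c<3.588$ for $g=2$, is therefore in the rigid phase of this lattice when $z$ is large.

The jump comes with a {\it diverging length}. Below $p_c$ every site is moved by some finite motion. Yet for each $k$ we have $P_k(p)\to P_k(p_c)\ge P_\infty(p_c)$ as $p\uparrow p_c$. So the mean size of the smallest motion that moves $o$ diverges at $p_c$.

Hyperbolic geometry is not essential. Thom[13] proved that every finitely generated nonamenable group has finite symmetric generating sets of arbitrarily small spectral radius. Every such group therefore has a Cayley graph with first-order rigidity in dimension $g$.

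\medskip
(ix) With {\it one-sided bonds}, which DML point to in their granular example, the transition remains first order for $g=2$ and $3$ in the following model. Each bond is independently a bar ($\ell_e=0$) with probability $p_2$, a strut ($\ell_e\ge0$) with probability $p_1$, a cable ($\ell_e\le0$) with probability $p_1$, and otherwise absent. Let $J$ be the probability that $o$ is jammed, meaning that every allowed finitely supported field vanishes at $o$. On any lattice,
\begin{equation}
2P_\infty(p_1+p_2)-1\le J\le P_\infty(p_1+p_2).
\end{equation}

The proof averages over signs, as in Wendel's theorem and in McDiarmid's treatment of randomly directed bonds[14]. Consider fields supported in a finite set $\Lambda$, and put $\phi(u)=a\cdot u_o$. By Farkas' lemma, $\phi\ge0$ on all allowed fields if and only if $\phi$ lies in the cone generated by the constraints. For any convex cone $\mathcal K$ and any functional $\ell$, convexity gives
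\[
\mathbf 1_{\phi\in\mathcal K+\R_+\ell}+\mathbf 1_{\phi\in\mathcal K-\R_+\ell}
=\mathbf 1_{\phi\in\mathcal K}+\mathbf 1_{\phi\in\mathcal K+\R\ell}.
\]
So, one bond at a time, we may replace the given law by a bar present with probability $p_1+p_2$, without changing the probability that $\phi$ lies in the cone.

Let $\Lambda$ grow, and average over a uniform unit vector $a$. In the bar model the result is $P_\infty(p_1+p_2)$. In the one-sided model it is the expected fraction of directions $a$ for which $a\cdot u_o\ge0$ on all allowed fields. That fraction is $1$ if $o$ is jammed, and at most $1/2$ otherwise. This proves (11).

For $g=2$ and $3$ we have $T_s>1/2$. On a sofic lattice of small spectral radius, $J$ therefore jumps from zero to at least $2(T_s-\epsilon)-1>0$ exactly on the line $p_1+p_2=p_c$. Without bars, the network jams when the density of bonds reaches $2p_c$. The equal numbers of cables and struts are essential to this argument, and it does not decide the question of DML for purely compressive packings.

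\bigskip
\noindent [1] P.M. Duxbury, C. Moukarzel and P.L. Leath, Reply to the comment by Jacobs and Thorpe, arXiv (July 1998)\\
\noindent [2] C. Moukarzel, P.M. Duxbury and P.L. Leath, Phys. Rev. Lett. {\bf 78}, 1480 (1997); Phys. Rev. {\bf E55}, 5800 (1997)\\
\noindent [3] P.M. Duxbury, D.J. Jacobs, M.F. Thorpe and C. Moukarzel, cond-mat/9807073\\
\noindent [4] S.P. Kasiviswanathan, C. Moore and L. Theran, The rigidity transition in random graphs, arXiv:1010.3605\\
\noindent [5] Y. Peled, On the $d$-rigidity phase transition in random graphs, arXiv:2605.25711\\
\noindent [6] A.E. Holroyd, Ann. Appl. Probab. {\bf 8}, 944 (1998); {\bf 11}, 1063 (2001). Later work on uniqueness is reviewed by O. H\"aggstr\"om and J. Jonasson, math/0612812\\
\noindent [7] F. Sausset, C. Toninelli, G. Biroli and G. Tarjus, arXiv:0907.0938; see also J.H. Lopez and J.M. Schwarz, arXiv:1512.05404\\
\noindent [8] That is, $\sum_xm(o,x)=\sum_xm(x,o)$ for every $m\ge0$ invariant under automorphisms. This holds for Cayley graphs, and whenever a group acts transitively with finite stabilisers. See I. Benjamini, R. Lyons, Y. Peres and O. Schramm, Geom. Funct. Anal. {\bf 9}, 29 (1999)\\
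\noindent [9] R. Lyons and F. Nazarov, arXiv:0911.0092; \'A. Backhausz and B. Vir\'ag, arXiv:1505.07412\\
\noindent [10] A. Coja-Oghlan, A.A. Erg\"ur, P. Gao, S. Hetterich and M. Rolvien, Random Struct. Alg. {\bf 62}, 68 (2023)\\
\noindent [11] T. {\L}uczak, Discrete Math. {\bf 91}, 61 (1991)\\
\noindent [12] To obtain the rule, round the conditional probability of $o\in S$ given the bonds in a ball of radius $l$. By compactness there is $l'\ge l$ such that every automorphism of the rooted ball of radius $l'$ agrees, on the smaller ball, with an automorphism of $G$. The rule is therefore unambiguous at sites whose ball of radius $l'$ matches that of $G$. The other sites are left out of the set. Deleting the bonds at sites of degree above $z$ affects a vanishing fraction of the balls, so the finite graphs may be taken to have degrees at most $z$\\
\noindent [13] A. Thom, A remark about the spectral radius, arXiv:1306.1767\\
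\noindent [14] J.G. Wendel, Math. Scand. {\bf 11}, 109 (1962); C. McDiarmid, Adv. Appl. Probab. {\bf 13}, 40 (1981)

\end{document}
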